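\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Zeros vs. Haar weights of polynomial hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A polynomial hypergroup on $\mathbb{N}_0$, induced by symmetric orthogonal polynomials $(P_n(x))_{n\in\mathbb{N}_0}$, has a Haar function $h$ and a dual space $\widehat{\mathbb{N}_0}\subseteq[-1,1]$. Kahler and Szwarc proved that $\widehat{\mathbb{N}_0}=[-1,1]$ forces $h(n)\geq2\;(n\in\mathbb{N})$. We give a proof which consists of evaluating the linearization of $P_n^2(x)$ at a zero of $P_n(x)$. It needs neither Chebyshev's extremal theorem nor any computation with recurrence coefficients. It also shows that $h(n)\geq2$ as soon as a single zero of $P_n(x)$ lies in $\widehat{\mathbb{N}_0}$. Hence $0\in\widehat{\mathbb{N}_0}$ implies $h(n)\geq2$ for all odd $n$, which settles the odd case of a question of Kahler and Szwarc.
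\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Basic setting}

Fix $(c_n)_{n\in\mathbb{N}}\subseteq(0,1)$, put $a_0:=1$ and $a_n:=1-c_n\;(n\in\mathbb{N})$, and define polynomials by $P_0(x)=1$, $P_1(x)=x$ and
\begin{equation}\label{eq:rec}
xP_n(x)=a_nP_{n+1}(x)+c_nP_{n-1}(x)\;(n\in\mathbb{N}).
\end{equation}
Then $P_n(x)$ has degree $n$ and the parity of $n$, and $P_n(1)=1$. The sequence is orthogonal with respect to a unique probability measure $\mu$ on $[-1,1]$ (see \cite{Ch78}). It is said to satisfy `nonnegative linearization of products' if all coefficients in the expansions
\begin{equation}\label{eq:lin}
P_m(x)P_n(x)=\sum_{k=0}^{m+n}g(m,n;k)P_k(x)\;(m,n\in\mathbb{N}_0)
\end{equation}
are nonnegative. In this case, $\delta_m\ast\delta_n:=\sum_kg(m,n;k)\delta_k$ turns $\mathbb{N}_0$ into a polynomial hypergroup in the sense of Lasser \cite{La83}. The Haar function and the (Hermitian) dual space are
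\begin{equation*}
h(n):=\frac{1}{\int_{[-1,1]}P_n^2(x)\,\mathrm{d}\mu(x)},\qquad\widehat{\mathbb{N}_0}:=\{x\in\mathbb{R}:|P_k(x)|\leq1\text{ for all }k\in\mathbb{N}_0\}.
\end{equation*}
Setting $x=1$ in \eqref{eq:lin} and integrating \eqref{eq:lin} against $\mu$ give, respectively,
\begin{equation}\label{eq:basic}
\sum_{k=0}^{2n}g(n,n;k)=1\qquad\text{and}\qquad g(n,n;0)=\frac{1}{h(n)}.
\end{equation}

\subsection{Motivation and outline of the paper}

By \eqref{eq:basic}, every polynomial hypergroup has $h(n)\geq1$. Kahler and Szwarc \cite{KS25} noticed that the familiar examples even have $h(n)\geq2\;(n\in\mathbb{N})$, and their main theorem \cite[Theorem 2.1]{KS25} establishes this bound whenever $\widehat{\mathbb{N}_0}=[-1,1]$.\footnote{All references to statements and proofs in \cite{KS25} are to the arXiv version.} Some hypothesis is needed: they also constructed polynomial hypergroups with $h(1)<2$, and Kahler and Obermaier recently found examples with $h(2)<2$ \cite[Theorem 2.4]{KO26}.

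The only earlier proof of the theorem that we know of is the original one. It bounds the leading coefficient of $P_n(x)$ by Chebyshev's theorem on monic polynomials of least maximum norm, and it writes both this coefficient and $h(n)$ as products of recurrence coefficients. A comparison of the products via $c_k(1-c_k)\leq1/4$ leads to $c_nh(n)\geq1$, and two consecutive instances of this inequality are then added.

In Section~\ref{sec:main}, we replace all of these steps by one inequality, which is read off from \eqref{eq:lin} and \eqref{eq:basic}. Its closest precursor is \cite[Proposition 3.1]{KS25}, where the condition $P_2(x)\geq-1$ is used to find a gap in $\widehat{\mathbb{N}_0}$ when $h(1)<2$; this amounts to the case $n=1$. The general device of isolating the constant term of an orthogonal expansion by discarding terms of known sign is familiar, for instance from Delsarte's linear programming method \cite{De73}. What we add is the observation that it applies to $1+P_n^2(x)$ for every $n$ and yields the whole theorem.

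Section~\ref{sec:role} is a supplement on sequences which do not induce a hypergroup and is not needed for the theorem. Section~\ref{sec:open} records two remaining questions.

\section{A short proof of $h(n)\geq2\;(n\in\mathbb{N})$ and the role of the zeros}\label{sec:main}

Throughout this section, $(P_n(x))_{n\in\mathbb{N}_0}$ induces a polynomial hypergroup, so all $g(m,n;k)$ are nonnegative. This is also the standing assumption under which \cite[Theorem 2.1]{KS25} is stated.

\begin{theorem}[Kahler--Szwarc]\label{thm:main}
If $\widehat{\mathbb{N}_0}=[-1,1]$, then $h(n)\geq2$ for every $n\in\mathbb{N}$.
\end{theorem}

\begin{proof}
Let $n\in\mathbb{N}$ and $x\in\widehat{\mathbb{N}_0}$. Using \eqref{eq:lin} and \eqref{eq:basic}, and keeping only the term $k=0$, we get
\begin{equation}\label{eq:key}
1+P_n^2(x)=\sum_{k=0}^{2n}\underbrace{g(n,n;k)}_{\geq0}\underbrace{(1+P_k(x))}_{\geq0}\geq2g(n,n;0)=\frac{2}{h(n)}.
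\end{equation}
Being orthogonal to $P_0=1$, the polynomial $P_n$ has a zero in $[-1,1]=\widehat{\mathbb{N}_0}$. At this zero, \eqref{eq:key} says that $h(n)\geq2$.
\end{proof}

The hypothesis $\widehat{\mathbb{N}_0}=[-1,1]$ served only to supply a zero, and \eqref{eq:key} holds whatever the dual space is. We have therefore proved the following stronger criterion.

\begin{corollary}\label{cor:zero}
Let $n\in\mathbb{N}$. If at least one zero of $P_n(x)$ belongs to $\widehat{\mathbb{N}_0}$, then $h(n)\geq2$.
\end{corollary}

Problem (v) of \cite[Section 5]{KS25} asks, among other things, whether $0\in\widehat{\mathbb{N}_0}$ already implies $h(n)\geq2$. For $n=2$ it does not, as Kahler and Obermaier showed (see \cite[Theorem 2.4]{KO26} and the comment following it). For odd $n$, the answer is positive.

\begin{corollary}\label{cor:odd}
If $0\in\widehat{\mathbb{N}_0}$, then $h(n)\geq2$ for every odd $n\in\mathbb{N}$.
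\end{corollary}

\begin{proof}
For odd $n$ we have $P_n(0)=0$, so Corollary~\ref{cor:zero} applies.
\end{proof}

\begin{example}[Chebyshev polynomials of the first kind]
For $c_n\equiv1/2$, one has $P_n(\cos\varphi)=\cos(n\varphi)$ and $P_n^2(x)=(1+P_{2n}(x))/2$. The only term discarded in \eqref{eq:key} is $(1+P_{2n}(x))/2$, and it vanishes at the zeros of $P_n(x)$. Accordingly, $h(n)=2$ for all $n\in\mathbb{N}$, and the constant in Theorem~\ref{thm:main} is sharp.
\end{example}

\begin{remark}
The three-term recurrence plays no part in \eqref{eq:key}. Let $K$ be any discrete commutative hypergroup with unit $e$, involution $s\mapsto\tilde{s}$ and Haar function $h(s)=1/(\delta_s\ast\delta_{\tilde{s}})(\{e\})$, and let $\chi$ be a bounded Hermitian character, so that $|\chi|\leq\chi(e)=1$ (see \cite{BH95}). Then
\begin{equation*}
1+|\chi(s)|^2=\sum_{t\in K}(\delta_s\ast\delta_{\tilde{s}})(\{t\})\,(1+\operatorname{Re}\chi(t))\geq\frac{2}{h(s)}\;(s\in K).
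\end{equation*}
Thus $h(s)\geq2$ whenever such a character vanishes at $s$. In particular, Corollary~\ref{cor:zero} also holds for nonsymmetric polynomial hypergroups.
\end{remark}

\section{Additional notes on the role of nonnegative linearization of products}\label{sec:role}

In this section, the $g(m,n;k)$ may have either sign. Kahler and Szwarc point out in \cite[Section 2]{KS25} that their proof still applies in this situation, whereas \eqref{eq:key} relies on nonnegativity. For completeness, we include a short proof of their extension. The ingredients are theirs; we merely collect them in the single identity \eqref{eq:product} and insert a classical verification of Chebyshev's bound.

\begin{proposition}[Kahler--Szwarc]\label{prp:signed}
Theorem~\ref{thm:main} holds for every sequence of the form \eqref{eq:rec}.
\end{proposition}

\begin{proof}
Let $\kappa_n$ be the leading coefficient of $P_n(x)$, so $\kappa_{n+1}=\kappa_n/a_n$. Computing $\int xP_{n-1}(x)P_n(x)\,\mathrm{d}\mu(x)$ from the recurrence in two ways gives $h(n)=h(n-1)a_{n-1}/c_n$. Hence $h(n)\kappa_n=1/(c_1\cdots c_n)$ and
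\begin{equation}\label{eq:product}
h(n)\kappa_n\kappa_{n+1}=\prod_{k=1}^n\frac{1}{c_k(1-c_k)}\geq4^n\;(n\in\mathbb{N}).
\end{equation}
For $m\in\mathbb{N}$, the function $P_m(\cos\varphi)$ is a linear combination of the $e^{il\varphi}$ with $|l|\leq m$, and the coefficients for $l=\pm m$ equal $2^{-m}\kappa_m$. Only these two terms contribute to the alternating mean over the points $j\pi/m$. Since $|P_m|\leq1$ on $[-1,1]$, this gives
\begin{equation*}
2^{1-m}\kappa_m=\frac{1}{2m}\sum_{j=0}^{2m-1}(-1)^jP_m\left(\cos\frac{j\pi}{m}\right)\leq1.
\end{equation*}
Thus $\kappa_n\kappa_{n+1}\leq4^n/2$, and \eqref{eq:product} yields $h(n)\geq2$.
\end{proof}

Corollary~\ref{cor:zero} and Corollary~\ref{cor:odd}, by contrast, do require the hypergroup structure.

\begin{example}
Let $c_2=3/4$ and $c_n=1/2$ for $n\neq2$. By \eqref{eq:rec}, we have $P_{2k}(0)=(-1)^k$ and $P_{2k+1}(0)=0$ for all $k\in\mathbb{N}_0$. So $0$ is a zero of $P_3(x)$ which lies in $\widehat{\mathbb{N}_0}$, and yet $h(3)=a_1a_2/(c_1c_2c_3)=2/3$.
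\end{example}

\section{Open problems}\label{sec:open}

The following questions on polynomial hypergroups come from \cite[Section 5]{KS25} and are not decided by our argument.
\begin{enumerate}
\item[(i)] Can $\liminf_{n\to\infty}h(n)$ be smaller than $2$?
\item[(ii)] Can this happen when $0\in\widehat{\mathbb{N}_0}$?
\end{enumerate}
By \eqref{eq:key}, any such example must have a subsequence of $(|P_n(x)|)_{n\in\mathbb{N}_0}$ which is uniformly bounded away from zero on $\widehat{\mathbb{N}_0}$. In (ii), Corollary~\ref{cor:odd} leaves only the even indices to be considered.

\end{document}
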